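\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,width=16.5cm,top=3cm,bottom=2.8cm]{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks=true,citecolor=blue,linkcolor=red}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\rn}{\R^n}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\JNp}{{{\rm JN}_p}}
\newcommand{\loc}{{\rm loc}}

\title{A short proof of the dyadic weak-type embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The embeddings of $L^p$, $\JNp$ and $\dot W^{1,p}(\rn)$ into dyadic weak-type spaces, due to Dafni and Shaabani, are proved in their full range by one truncation and one short induction. Neither duality nor a maximal inequality is used, and for $p>1$ the $L^p$ and Sobolev embeddings do not even use the nesting of the cubes. Short proofs of the bi-parameter embedding and of the reverse inequality are also given, both under weaker hypotheses.
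\end{abstract}

\maketitle

\section{Introduction}

Several classical norms can be recovered from the level sets of local averages, once the scale of the average is treated as a variable. Dom\'inguez and Milman \cite{DM} showed this for the $L^p$ norm, and Frank \cite{Frank} for the Sobolev norm, with mean oscillations in place of means. Dafni and Shaabani \cite{DS} developed the dyadic theory and brought the John--Nirenberg space into it. The purpose of this note is to simplify the proof of their main theorem.

Let $\mu$ be a Radon measure on $\rn$. If $0<\mu(E)<\infty$ and $f$ is integrable on $E$, write
$$f_E:=\frac1{\mu(E)}\int_E f\,d\mu,\qquad O(f,E):=\frac1{\mu(E)}\int_E|f-f_E|\,d\mu,$$
and put $f_E:=0$ if $\mu(E)=0$. Let $\cD_k$ consist of the cubes $Q=2^k(j+[0,1)^n)$, $j\in\Z^n$, of sidelength $\ell(Q)=2^k$, and let $\cD=\bigcup_{k\in\Z}\cD_k$. For $1\le p<\infty$ and $\gamma\in\R$, the quasi-norm studied in \cite{DS} is given by
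$$\|a\|^p_{l^{p,\infty}_\gamma(\mu)}:=\sup_{\lambda>0}\ \lambda^p\sum_{Q\in\cD,\ |a_Q|>\lambda}\ell(Q)^{-\gamma}\mu(Q).$$
It is applied to the three sequences
$$a(f)_Q:=\ell(Q)^{\gamma/p}f_Q,\qquad b(f)_Q:=\ell(Q)^{\gamma/p}O(f,Q),\qquad O(f)_Q:=O(f,Q).$$
When $\mu$ is Lebesgue measure we omit it from the notation and set
$$\|f\|_{\cO^p_\gamma}:=\|b(f)\|_{l^{p,\infty}_\gamma},\qquad \|f\|_{\cO^p}:=\|O(f)\|_{l^{p,\infty}_p},\qquad
\|f\|^p_{\JNp(\rn,\cD)}:=\sup_\cP\sum_{Q\in\cP}|Q|\,O(f,Q)^p,$$
where $\cP$ runs over the disjoint subcollections of $\cD$. We write $p'=p/(p-1)$. The constants implicit in $\lesssim$ and $\approx$ depend only on the dimension, the exponents and any constants in the hypotheses.

The main theorem of \cite{DS}, Theorem 3.3 there, consists of the inequalities
\begin{equation}\label{three}
\|a(f)\|_{l^{p,\infty}_\gamma(\mu)}\lesssim\|f\|_{L^p(\mu)},\qquad
\|f\|_{\cO^p_\gamma}\lesssim\|f\|_{\JNp(\rn,\cD)},\qquad
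\|f\|_{\cO^p}\lesssim\|\nabla f\|_{L^p},
\end{equation}
for the parameters listed in Theorem~\ref{main} below. Most of the work goes into the first and third when $p>1$, and two proofs of this part are known to us. In \cite{DS}, a finite collection of cubes is sorted into successive layers of maximal cubes. The layers yield an $L^{p'}$ bound for a weighted sum of characteristic functions, and duality finishes the argument. The shorter proof bounds each mean by the maximal function, sums over the scales, and quotes the $L^p$ maximal theorem. It appears in \cite[Theorem 1.1(i)]{DM} and \cite[Section 2]{Frank}, and for dyadic cubes in the work of Li, Yang, Yuan, Zhang and Zhao \cite[Section 2]{LYYZZ}. The usual proof of the maximal theorem, in turn, needs a weak $(1,1)$ bound obtained by covering or stopping, a truncation, and an integration of the distribution function.

We show that of these three steps only the truncation is needed. Each level is tested against a single generation of cubes, and these cubes are already disjoint, so there is nothing to cover or select. The truncation itself is the classical device of Wiener \cite{Wiener} and of Marcinkiewicz interpolation; see \cite[Chapter I]{Stein}. The connection of such weak-type spaces with real interpolation is also well known \cite{CDDD,DSSVY}. Our contribution is to apply the truncation directly to the sum that is to be estimated.

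The $\JNp$ embedding and the case $p=1$ rest on passing to a disjoint subcollection. This reduction is \cite[Lemma 3.1]{DS}, and the use of extremal cubes in such sums goes back at least to Cohen, Dahmen, Daubechies and DeVore \cite[pp.~249--250]{CDDD}. Here the saving is more modest. One exchange step, of the kind familiar from greedy algorithms, replaces the two summations over descendants and over ancestors.

Section~\ref{Embeddings} contains the whole proof of \eqref{three}. Its only outside ingredient is the $L^1$ Poincar\'e inequality, which is used for the third inequality, as in the earlier proofs. The other sections are complements. In Section~\ref{Biparameter} we obtain the bi-parameter embedding of \cite{DS} for a wider range of exponents, and in Section~\ref{Reverse} its converse to the $L^p$ embedding without the doubling hypothesis. Section~\ref{Examples} gives two examples.

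\section{Embeddings into the weak-type spaces}
\label{Embeddings}

The proof uses two lemmas. In the first, the collections $\cP_k$ need not be related to one another in any way.

\begin{lemma}\label{truncation}
Let $1<p<\infty$, $\gamma\ne0$, $\lambda>0$ and $t_k=\lambda2^{-k\gamma/p}$. For each $k\in\Z$, let $\cP_k$ be a countable disjoint collection of sets of finite measure. Then for $f\in L^p(\mu)$,
$$\sum_{k\in\Z}t_k^p\sum_{E\in\cP_k,\ |f_E|>t_k}\mu(E)\le\frac{2^p}{1-2^{-|\gamma|/p'}}\int|f|^p\,d\mu.$$
\end{lemma}

\begin{proof}
If $|f_E|>t_k$ then $\int_E|f|\,d\mu>t_k\mu(E)$. The set where $|f|\le t_k/2$ contributes at most $t_k\mu(E)/2$ to this integral, so
$$t_k\,\mu(E)\le2\int_{E\cap\{2|f|>t_k\}}|f|\,d\mu.$$
Multiply by $t_k^{p-1}$ and sum, first over the disjoint sets $E$ and then over $k$:
$$\sum_{k}t_k^p\sum_{E\in\cP_k,\ |f_E|>t_k}\mu(E)\le2\int|f(x)|\sum_{k:\ t_k<2|f(x)|}t_k^{p-1}\,d\mu(x).$$
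The last sum is geometric, with ratio $2^{-|\gamma|/p'}$ and all terms below $(2|f(x)|)^{p-1}$.
\end{proof}

In the second lemma, $w(\cC)$ stands for $\sum_{Q\in\cC}w(Q)$.

\begin{lemma}\label{exchange}
Suppose that either
\begin{itemize}
\item[(a)] $\gamma<0$, $w(Q)=\ell(Q)^{-\gamma}\mu(Q)$ and $\theta=2^\gamma$, or
\item[(b)] $\gamma>d$, $w(Q)=\ell(Q)^{d-\gamma}$ and $\theta=2^{d-\gamma}$.
\end{itemize}
Then every finite $\cC\subset\cD$ has a disjoint subcollection $\cP$ with $w(\cP)\ge(1-\theta)w(\cC)$.
\end{lemma}

\begin{proof}
We induct on $\#\cC$, starting from the empty collection. Remove from $\cC$ a cube $Q$ of largest sidelength in case (a), or of smallest sidelength in case (b), and let $\cP'$ be the subcollection provided for the remaining cubes. The members of $\cP'$ that meet $Q$ have total weight at most $\theta w(Q)$. Indeed, in (a) they are disjoint subcubes of $Q$ of sidelength at most $\ell(Q)/2$. In (b) they contain $Q$, so there is at most one, and its sidelength is at least $2\ell(Q)$. Exchanging them for $Q$ keeps the collection disjoint and gains at least $(1-\theta)w(Q)$.
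\end{proof}

We can now prove \cite[Theorem 3.3]{DS}, which we state with its hypotheses written out.

\begin{theorem}[Dafni--Shaabani]\label{main}
Let $1\le p<\infty$ and $f\in L^1_\loc(\rn,\mu)$.

\noindent
{\rm (i)} The inequality $\|a(f)\|_{l^{p,\infty}_\gamma(\mu)}\lesssim\|f\|_{L^p(\mu)}$ holds in each of the following cases:
\begin{itemize}
\item $p>1$ and $\gamma\neq0$;
\item $\gamma<0$;
\item $\gamma>d>0$ and $\mu(Q)\approx\ell(Q)^d$ for all $Q\in\cD$.
\end{itemize}

\noindent
{\rm (ii)} For Lebesgue measure and $\gamma\notin[0,n]$, we have $\|f\|_{\cO^p_\gamma}\lesssim\|f\|_{\JNp(\rn,\cD)}$.

\noindent
{\rm (iii)} For Lebesgue measure, $p>1$ and $f\in\dot W^{1,p}(\rn)$, we have $\|f\|_{\cO^p}\lesssim\|\nabla f\|_{L^p}$.
\end{theorem}

\begin{proof}
Fix $\lambda>0$. For $p>1$, part (i) is Lemma~\ref{truncation} with $\cP_k=\cD_k$. Indeed, if $Q\in\cD_k$ then $\lambda^p\ell(Q)^{-\gamma}=t_k^p$, and $|a(f)_Q|>\lambda$ means $|f_Q|>t_k$.

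Part (iii) follows by applying this to $|\nabla f|$ with $\gamma=p$, since the Poincar\'e inequality on a cube \cite[(7.45)]{GT} reads
$$O(f,Q)\le C_n\frac{\ell(Q)}{|Q|}\int_Q|\nabla f|=C_n\,a(|\nabla f|)_Q.$$

It remains to prove (i) for $p=1$, and (ii). Put $F(Q)=\int_Q|f|\,d\mu$ for the former, and $F(Q)=|Q|\,O(f,Q)^p$ and $d=n$ for the latter. Let $\cC$ be any finite collection of cubes with $|a(f)_Q|>\lambda$, respectively $b(f)_Q>\lambda$. Each of them satisfies $\lambda^p\ell(Q)^{-\gamma}\mu(Q)\le F(Q)$. Since $\ell(Q)^{-\gamma}\mu(Q)\approx w(Q)$, Lemma~\ref{exchange} gives a disjoint $\cP\subset\cC$ with
$$\lambda^p\sum_{Q\in\cC}\ell(Q)^{-\gamma}\mu(Q)\lesssim\lambda^p\sum_{Q\in\cP}\ell(Q)^{-\gamma}\mu(Q)\le\sum_{Q\in\cP}F(Q).$$
The last sum is at most $\|f\|_{L^1(\mu)}$, respectively $\|f\|^p_{\JNp(\rn,\cD)}$. As $\cC$ and $\lambda$ were arbitrary, the proof is complete.
\end{proof}

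The use of two lemmas reflects a real difference between the cases. By the examples in \cite[Section 7]{DS}, part (ii) fails for $p>1$ and $0<\gamma\le n$, although part (i) holds there.

\section{Embeddings for dyadic rectangles}
\label{Biparameter}

Since Lemma~\ref{truncation} allows sets of any shape, no new lemma is needed in two parameters. Let $\mu$ be a Radon measure on $\R^{n+m}$, and let $R=Q_1\times Q_2$ run over the products of dyadic cubes of $\R^n$ and $\R^m$. Denote the smaller and the larger of $\ell(Q_1),\ell(Q_2)$ by $\ell_{\min}(R)$ and $\ell_{\max}(R)$, and put
$$\ell_\beta(R):=\ell_{\min}(R)^{1-\beta}\ell_{\max}(R)^\beta,\qquad a(f)_R:=\ell_\beta(R)^{\gamma/p}f_R.$$
The case $\gamma>0$, $\beta\le0<\beta'\le1$ of the next theorem is \cite[Theorem 4.1]{DS}.

\begin{theorem}\label{rectangles}
Let $1<p<\infty$, and let $\gamma,\beta,\beta'\in\R$ satisfy $\gamma(\beta'-\beta)>0$. Then for $f\in L^p(\mu)$,
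\begin{equation}\label{rect}
\sup_{\lambda>0}\ \lambda^p\sum_{|a(f)_R|>\lambda}\ell_{\beta'}(R)^{-\gamma}\mu(R)\lesssim\int|f|^p\,d\mu.
\end{equation}
\end{theorem}

\begin{proof}
For $j,k\in\Z$, the rectangles with $\ell(Q_1)/\ell(Q_2)=2^j$ and $\ell_{\min}(R)=2^k$ form a partition $\cR_{j,k}$ of $\R^{n+m}$. They satisfy $\ell_\beta(R)=2^{k+|j|\beta}$, and likewise for $\beta'$. With $t_{j,k}=\lambda2^{-(k+|j|\beta)\gamma/p}$, the expression under the supremum in \eqref{rect} equals
\begin{equation}\label{shapes}
\sum_{j\in\Z}2^{-|j|\gamma(\beta'-\beta)}S_j(\lambda),\qquad\mbox{where}\quad S_j(\lambda):=\sum_{k\in\Z}t_{j,k}^p\sum_{R\in\cR_{j,k},\ |f_R|>t_{j,k}}\mu(R).
\end{equation}
Lemma~\ref{truncation}, with $\lambda2^{-|j|\beta\gamma/p}$ in place of $\lambda$, gives $S_j(\lambda)\lesssim\int|f|^p\,d\mu$ uniformly in $j$ and $\lambda$. The coefficients in \eqref{shapes} are summable, and \eqref{rect} follows.
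\end{proof}

\section{The reverse inequality}
\label{Reverse}

The following converse turns Theorem~\ref{main}(i) into a characterization of $L^p$. It contains \cite[Theorem 5.1]{DS}, which for $\gamma<0$ assumes that $\mu$ is doubling and has $\limsup$ in place of $\liminf$. It is the discrete counterpart of \cite[Theorem 1.1(ii)]{DM}, from which we take the idea of using only pointwise convergence.

Let $Q_k(x)$ be the cube of $\cD_k$ containing $x$. We need the dyadic differentiation theorem: if $f\in L^1_\loc(\rn,\mu)$, then $f_{Q_k(x)}\to f(x)$ as $k\to-\infty$, for $\mu$-almost every $x$. This is martingale convergence \cite[Theorem 14.2]{Williams}, applied on each cube of $\cD_0$ of positive measure.

\begin{theorem}\label{converse}
Let $1\le p<\infty$, $\gamma\ne0$ and $f\in L^1_\loc(\rn,\mu)$. Then
$$\int|f|^p\,d\mu\le2^{p+|\gamma|}\liminf_\lambda\ \lambda^p\sum_{|a(f)_Q|>\lambda}\ell(Q)^{-\gamma}\mu(Q),$$
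where $\lambda\to0^+$ if $\gamma>0$ and $\lambda\to\infty$ if $\gamma<0$.
\end{theorem}

\begin{proof}
With $t_k=\lambda2^{-k\gamma/p}$, the expression under the lower limit equals $\int G_\lambda\,d\mu$, where
$$G_\lambda(x):=\sum_{k:\ |f_{Q_k(x)}|>t_k}t_k^p.$$
Fix $x$ with $f_{Q_k(x)}\to f(x)$ and $0<|f(x)|<\infty$. For each $\lambda$, choose $k=k(\lambda)$ so that
$$2^{-|\gamma|/p}\,\frac{|f(x)|}2<t_k\le\frac{|f(x)|}2.$$
Then $2^{k\gamma/p}\approx\lambda/|f(x)|$, so $k(\lambda)\to-\infty$ in the stated limit. Hence eventually $|f_{Q_k(x)}|>t_k$, which gives $G_\lambda(x)\ge t_k^p\ge2^{-p-|\gamma|}|f(x)|^p$. Now apply Fatou's lemma.
\end{proof}

\section{Examples}
\label{Examples}

The first example shows that the maximal theorem is not hidden in Lemma~\ref{truncation}. The second shows that, for $\gamma\neq0$, the range of $\beta,\beta'$ in Theorem~\ref{rectangles} is exact.

\begin{claim}
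There are collections $\cP_k$ as in Lemma~\ref{truncation} whose maximal operator is unbounded on $L^p$ for every $p<\infty$.
\end{claim}

\begin{example}
On $\R$ with Lebesgue measure, let $\cP_k$ consist of the single set $E_k=[0,1)\cup[k,k+1)$, and let $f=\chi_{[0,1)}$. Then $\sup_kf_{E_k}\chi_{E_k}\ge1/2$ on the whole line.
\end{example}

\begin{claim}
If $\gamma\neq0$ and $\gamma(\beta'-\beta)\le0$, then the left-hand side of \eqref{rect} is infinite for every nonzero $f\in L^p(\mu)$.
\end{claim}

\begin{example}
Take any such $f$. For fixed $j$, the partitions $\cR_{j,k}$ are the images of the dyadic grids of sidelength $2^k$ under a single invertible linear map, so the differentiation theorem holds for them. The proof of Theorem~\ref{converse} therefore gives
$$\liminf_\lambda S_j(\lambda)\ge2^{-p-|\gamma|}\int|f|^p\,d\mu>0,\qquad j\in\Z.$$
All the coefficients in \eqref{shapes} are now at least $1$. Keeping $N$ values of $j$ and letting $N\to\infty$ proves the claim.
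\end{example}

\end{document}
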